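\documentclass[12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\title{Coalescence of the Binary Digitaddition Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that any two orbits of the map $n\mapsto n+s(n)$ on the positive integers merge, where $s$ is the binary sum-of-digits function. This confirms a conjecture recorded in the OEIS. More precisely, the least common element of the orbits of $1,2,\ldots,2^K$ is $2^K+K+o(K)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $s(n)$ be the number of ones in the binary expansion of $n$, and let $f(n)=n+s(n)$. A conjecture recorded in \cite[A096303]{OEIS} asserts that the orbit of every positive integer under $f$ eventually joins the orbit of $1$. Equivalently, for all $a,b\ge1$ there are $i,j\ge 0$ such that the iterates of $f$ satisfy
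\begin{equation}\label{eqmerge}
f^{i}(a)=f^{j}(b).
\end{equation}
For example, the orbit of $1$ is
\[
1,2,3,5,7,10,12,14,17,19,22,25,28,31,36,\ldots,
\]
and the orbit $6,8,9,11,14,\ldots$ joins it after four steps.

Orbits of this kind are called \emph{digitaddition sequences} or \emph{digital rivers}. In base ten they go back at least to Agronomof~\cite{Agronomof}, and they were popularized by Kaprekar~\cite{Kaprekar}. A single step of the map is well understood in every base. Zannier~\cite{Zannier} showed that the integers outside its image have a positive density, and Alekseyev and Sloane~\cite{AS} determined the least integer with a given number of preimages. Much less is known about the iteration. Stolarsky~\cite{Stolarsky} proved that the $n$-th term of every binary digitaddition sequence is asymptotic to $\frac12 n\log_2 n$. To our knowledge it has been open even whether there are only finitely many pairwise disjoint orbits.

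The same question for the map $n\mapsto n+d(n)$, where $d$ is the divisor function, appears in the book of Erd\H os and Graham~\cite[p.~82]{EG}. Li~\cite{Li} bounded the number of disjoint orbits of that map starting below $x$ by $\log x+O(1)$, by counting the steps that cross a given level. Such a count cannot prove \eqref{eqmerge}, since the number of integers at which an orbit of $f$ can first enter $[N,\infty)$ is at least $2$ for every large $N$.

In this article we prove the conjecture, and we also locate the point where the orbits meet.

\begin{theorem}\label{Thmain}
Any two positive integers $a,b$ satisfy \eqref{eqmerge} for suitable $i,j$. If $G(K)$ is the least common element of the orbits of $1,2,\ldots,2^K$, then for all sufficiently large $K$
\begin{equation}\label{eqmain}
2^K+K-1\le G(K)\le 2^K+K+\frac{8K}{\log_2K}.
\end{equation}
\end{theorem}

The proof constructs an integer $N$ near which all orbits are forced together. We can prescribe $s(N-1)$ and the smaller number $s(N)$ independently, and the two play different roles.

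We take $s(N-1)$ close to a power of two, $Q=2^m$. Shortly before $N$, a step of $f$ then usually advances $\lfloor n/Q\rfloor$ by one, while the complement $y$ of the last $m$ digits follows the recurrence
\begin{equation}\label{eqwalk}
y_{t+1}=y_t+1+s(y_t)-s(t).
\end{equation}
This recurrence has the exact solution $y_t=t$, which pushes the solutions above it through all residues modulo $Q$. As a result, every orbit meets the short interval $[N,N+4m]$.

After $N$ the map acts as $x\mapsto f(x)+c$, where $c=s(N)$. We choose $c$ so that the digit sums of its multiples steer all points of this interval to a single point.

\begin{remark}
The threshold for $K$ in our proof is enormous. This does not affect \eqref{eqmerge}, because $K$ may be chosen after $a$ and $b$. The proof contains a few short numerical tables, all of which can be checked by hand.
\end{remark}

Section~\ref{sec2} contains the construction of $c$. In Section~\ref{sec3} we bound the solutions of two recursive inequalities, and in Section~\ref{sec4} we apply these bounds to \eqref{eqwalk}. The two halves of the argument are joined in Section~\ref{sec5}.

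\section{Digit Sums of Multiples}\label{sec2}

From now on $\log$ is the binary logarithm, $\nu(n)$ is the exponent of $2$ in $n$, and intervals consist of integers. For $0\le b<2^j$ we have
\begin{equation}\label{eqblocks}
s(a2^j+b)=s(a)+s(b),\qquad s(2^j-1-b)=j-s(b).
\end{equation}
Hence, if $\nu(N)=l$ and $0\le b<2^l$, then
\begin{equation}\label{eqreflect}
s(N+b)=s(N)+s(b),\qquad s(N-1-b)=s(N)-1+l-s(b).
\end{equation}
We also use the inequalities $s(a+b)\le s(a)+s(b)$ and $s(n)\le\log(n+1)$.

The joint distribution of the digit sums of several odd multiples of an integer was studied by Schmidt~\cite{Schmidt} and Schmid~\cite{Schmid}. We need to prescribe very many of these digit sums at once, using a short integer. We rely on the fact that $n\mapsto s(tn)$ is additive on well separated blocks of digits. This is quasi-additivity in the sense of Kropf and Wagner~\cite{KW}. The device of combining it with a carry that occurs in one multiple but not in another was used for the Zeckendorf expansion by Drmota, M\"ullner and Spiegelhofer~\cite{DMS}.

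\begin{lemma}\label{Leprogram}
Let $k\ge1$ and $T=2^k$. Let $e_1,\ldots,e_{2T-1}$ be integers such that $e_t=0$ unless $t$ is odd and $t>T$, and put $R=1+\sum_t|e_t|$. Then there is an odd integer $C\ge1$ with $\log C=O(Rk)$ such that
\[
s(Ct)=s(C)+e_t\qquad(1\le t<2T).
\]
\end{lemma}

\begin{proof}
Throughout, $1\le t<2T$. Let $w=2k+2$, and for $T<u\le2T$ let $E_u=\lceil 2^w/u\rceil$. Since $2^w\ge u^2$, we have $E_u(u-1)<2^w\le E_uu$. Also $t<2(u-1)$, so $E_ut<2^{w+1}$. For $D\in\{1,3\}$ it follows that
\[
s\bigl((D2^w+E_u)t\bigr)=s(Dt)+s(E_ut)-\mathbf 1_{t\ge u}\,\nu(Dt+1).
\]
For odd $u$ we choose $D$ with $Du\equiv1\bmod4$ and obtain
\[
s\bigl((D2^w+E_{u+1})t\bigr)+s(E_ut)-s\bigl((D2^w+E_u)t\bigr)-s(E_{u+1}t)=\mathbf 1_{t=u}.
\]
Add these identities with multiplicities $e_u$, together with $s(t)-s(t)=0$. This gives positive integers $A_i,B_i<2^{2k+4}$, for $0\le i\le 2R-2$, with $\sum_i(s(A_it)-s(B_it))=e_t$. By \eqref{eqblocks}, the integers
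\[
A=\sum_iA_i2^{(3k+5)i},\qquad B=\sum_iB_i2^{(3k+5)i}
\]
satisfy $s(At)-s(Bt)=e_t$. With $h=2R(3k+5)$ we have $Bt<2^h$, and therefore
\[
s\bigl((A2^h-B)t\bigr)=s(At-1)+h-s(Bt-1)=e_t+h+\nu(A)-\nu(B).
\]
As $e_1=0$, we can take for $C$ the odd part of $A2^h-B$.
\end{proof}

In the next lemma the first $T$ steps, for which $e_t=0$, compress a long interval. The remaining steps merge its points one pair at a time, as in the usual construction of a synchronizing word.

\begin{lemma}\label{Lemerge}
For every sufficiently large $k$ there is an integer $c$ with $2^{3k}\le c<2^{k^{50}}$ such that the orbits of $0,1,\ldots,2^{k-1}$ under $x\mapsto f(x)+c$ have a common element below $2^{k^{50}}$.
\end{lemma}

\begin{proof}
Put $T=2^k$, $\lambda=\lceil\log k\rceil$ and
\[
g(x)=\begin{cases}f(x)-2k,&x\ge0,\\ x+2k-1-s(-1-x),&x<0.\end{cases}
\]
The \emph{width} of a finite set is the difference between its extreme elements. For $0\le x<x'<2^L$ we have $-L\le f(x')-f(x)\le f(x'-x)$. So $g$ maps a subset of $[0,2^L)$ of width $w<k^2$ to a set of width at most $\max(w+2\lambda,L)$.

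A \emph{round} consists in translating a set by an integer of our choice and then applying $g$ twice. We use two kinds of rounds for a set of width $w$.

If $20\lambda\le w\le5k$, we translate the set into $[2^{8\lambda}-w_1,2^{8\lambda}+w_2]$, where $w_1=\lceil w/2\rceil$ and $w_2=\lfloor w/2\rfloor$. The points below $2^{8\lambda}$ have digit sum between $6\lambda$ and $8\lambda$, and the others have digit sum at most $2\lambda$. Since $w_1,w_2\ge10\lambda$, the image under $f$ lies in $[2^{8\lambda}-w_1+6\lambda,2^{8\lambda}+w_2+2\lambda]$. After the round the width is thus at most $\max(w-2\lambda,8\lambda+1)=w-2\lambda$.

If $0<w<20\lambda$, we pick two points at a distance $d\ge1$ and put $j=2+f(d-1)\le40\lambda$. We move these points to $2^{41\lambda}+2^j-1$ and $2^{41\lambda}+2^j+d-1$, which have the same image under $f$. After the round the set has fewer elements, and its width is at most $44\lambda$.

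It follows that the set $S=g([-2k,3k])\subseteq[-2k,3k]$ can be reduced to one point in $r=O(k/\lambda+\lambda)$ rounds. For large $k$ we have $r\le k$. In these rounds $g$ is applied only to points of $[0,2^{42\lambda})$, and all translations are at most $k^{43}$ in absolute value. Call the translations $e_{T+1},e_{T+3},\ldots,e_{T+2r-1}$, and let all other $e_t$ be zero. Lemma~\ref{Leprogram} yields $C$ with $\log C=O(k^{45})$, and we set
\[
c=2^{4k}C-s(C)-2k.
\]

Write the orbit of $x_0\in[0,2^{k-1}]$ as $2^{4k}Ct+x_t$, $t\ge0$. Then $x_1=f(x_0)-s(C)-2k$, so $|x_1|<2^k$. For $1\le t<2T$ and $|x_t|<2^{4k}$, \eqref{eqreflect} gives
\[
x_{t+1}=g(x_t)+e_t+\mathbf 1_{x_t<0}\,\nu(t).
\]
For $t\le T$ and $|x_t|<2^k$, a nonnegative $x_t$ decreases by an amount in $[k,2k]$, and a negative $x_t$ increases by an amount in $[k-1,3k]$. Hence $x_{T+1}\in[-2k,3k]$, and $x_{T+2}\in S+e_{T+1}$. The following steps carry out our $r$ rounds, so $x_{T+2r+2}$ does not depend on $x_0$. The stated bounds follow from $1\le C\le 2^{O(k^{45})}$.
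\end{proof}

\section{Two Recursive Inequalities}\label{sec3}

Since $f$ is not monotone, we introduce $F(y)=\max_{0\le x\le y}f(x)$, with $F(y)=0$ for $y<0$. For $X,j\ge0$ and every integer $e$, the subadditivity of $s$ gives
\begin{equation}\label{eqF}
F(X+e)\le F(X)+F(e),\qquad F(2^j+e)\le2^j+\max\bigl(j-1,1+F(e)\bigr).
\end{equation}
Moreover $F(y)\le y+j$ for $0\le y<2^j$. The first values of $s$ and $f$ are as follows. In this range $F(n)=f(n)$, except that $F(8)=10$.
\[
\begin{array}{c|cccccccccccccccc}
n&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15\\\hline
s(n)&0&1&1&2&1&2&2&3&1&2&2&3&2&3&3&4\\
f(n)&0&2&3&5&5&7&8&10&9&11&12&14&14&16&17&19
\end{array}
\]

In the first inequality the index runs downwards, and in the second it runs upwards. Both lemmas also apply to sequences that stop early, since these can be continued by the constant $l$.

\begin{lemma}\label{Ledown}
Let $\delta=1$ and $l\ge137$, or let $\delta=0$ and $l$ be sufficiently large. Suppose that the integers $z_{\tau_1},\ldots,z_0,z_{-1}$ satisfy $z_{\tau_1}\le l$ and
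\[
z_{\tau-1}\le\max\bigl(F(z_\tau)-s(\tau)-\delta,\ l\bigr)\qquad(0\le\tau\le\tau_1).
\]
Then $z_\tau\le4l$ for all $\tau$.
\end{lemma}

\begin{proof}
Let $a_1=4$ and $a_{h+1}=2^{a_h+3}+a_h$, so that $a_2=132$. By \eqref{eqF} and induction on $h$ we have $F(a_h)\le a_h+h$ and
\[
F(2^j+a_h)\le2^j+a_h+h+1\qquad(j\le a_h+3).
\]
Take $j=\lceil\log l\rceil\ge8$, and let $h\ge2$ be minimal with $j\le a_h+3$. Then $j\ge a_{h-1}+4$, which implies
\begin{equation}\label{eqah}
a_h\le2^{j-1}+j,\qquad l>2^{a_{h-1}+3}.
\end{equation}
Thus $X=2^j+a_h$ lies in $[l,3l+j]$. Put $H=h+1-\delta$. By \eqref{eqF} we have $z_\tau\le X+E_\tau$, where
\[
E_{\tau_1}=0,\qquad E_{\tau-1}=\max\bigl(F(E_\tau)+H-s(\tau),\,0\bigr).
\]
It is enough to show that $E_\tau\le l/2$. Note that $E$ can leave $0$ only at an index $\tau_0$ with $s(\tau_0)\le H-1$.

Let $H=2$. If $\tau_0=2^i$ with $i\ge4$, then the next two values are $1,0$. Starting from $E_8=0$, the values $E_7,\ldots,E_{-1}$ are $1,1,2,3,6,8,11,15,21$. By monotonicity they also bound $E$ when $\tau_1<8$. So $E_\tau\le21$.

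Let $H\ge3$, $p_i=(H+1)5^i$ and $P=p_{H-1}\ge100$. Suppose first that $\tau_0\ge2^P$. At most $H-2$ of the lowest $P$ digits of $\tau_0$ are ones. Hence for some $p=p_i$ with $0\le i\le H-2$ we can write $\tau_0=n2^{5p}+b$ with $n\ge1$ and $0\le b<2^p$. During the first $b+1$ steps $E$ stays below $2^{2p}$, because each step adds at most $2p+H<2^p$. During the next $2^{2p}$ steps we have $s(\tau)\ge3p>2p+H$, so $E$ decreases until it is $0$ again. If instead $\tau_0<2^P$, then at most $2^P$ steps remain, and the same estimate gives $E_\tau\le3P2^P$.

In both cases $E_\tau\le2^{1.1P}$. By \eqref{eqah} it remains to check that $1.1P\le a_{h-1}+2$. For $h=3$ and $\delta=1$ this reads $110\le134$. For $h\ge4$ it follows from $P\le(h+2)5^h$, from $a_3>2^{135}$ and from the growth of $(a_h)$. When $\delta=0$ we take $l$ so large that $h\ge4$.
\end{proof}

\begin{lemma}\label{Leup}
Let $l$ be sufficiently large and $t_0\ge l^3$. Suppose that the integers $y_t$ satisfy
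\begin{equation}\label{equp}
y_{t_0}\le l,\qquad y_{t+1}\le\max\bigl(F(y_t)+1-s(t),\ l\bigr)\quad(t\ge t_0).
\end{equation}
Then $y_t\le9l$ for all $t\ge t_0$.
\end{lemma}

\begin{proof}
For $l\ge1$ let $B(l)$ be the supremum of the terms of all integer sequences with
\begin{equation}\label{eqaux}
y_0\le l,\qquad y_{t+1}\le\max\bigl(F(y_t)-s(t),\ l\bigr)\quad(t\ge0).
\end{equation}
Clearly $B$ is nondecreasing. The lemma follows from the first and third of the following statements.
\begin{enumerate}
\item[(i)] If $B(l)<\infty$ and \eqref{equp} holds with $t_0\ge16B(l)^2$, then $y_t\le B(l)$ for $t\ge t_0$.
\item[(ii)] $B(79)\le266$.
\item[(iii)] $B(l)\le2^{31}+8l$ for all $l\ge1$.
\end{enumerate}

For (i), let $2^{g-1}\le B(l)<2^g$ and $2^i\le t_0<2^{i+1}$, so that $i>2g$. Put $y_t=l$ for $t<t_0$. The sequence $(y_{2^i+u})_{0\le u\le2^i}$ satisfies \eqref{eqaux} and is thus bounded by $B(l)$. In its last $2^g$ steps we have $s(u)\ge i-g>g$, so $y_{t+1}\le\max(y_t-1,l)$. Therefore $y_{2^{i+1}}\le l$, and we can repeat the argument with $i+1$.

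For (ii), a sequence satisfying \eqref{eqaux} with $l=79$ has
\[
y_t\le79+\sum_{u<t}(8-s(u))\le255\qquad(t\le32).
\]
By \eqref{eqF}, the numbers $e_t=y_t-256$ satisfy
\[
e_{t+1}\le\max\bigl(\max(F(e_t),6)+1-s(t),\ 0\bigr).
\]
Let $q\ge2$. If $s(q)=1$ and $e_{16q}\le4$, then the next sixteen terms are at most
\[
6,7,9,9,10,10,10,9,10,10,10,9,9,8,7,6.
\]
If $s(q)\ge2$ and $e_{16q}\le6$, then they are at most
\[
7,8,8,7,8,7,7,6,6,5,4,2,3,2,2,1.
\]
We have $e_{32}<0$, and no two consecutive integers $q\ge2$ are both powers of two. Hence $e_t\le10$ for all $t$.

We prove (iii) by induction, and by (ii) we may assume that $l\ge80$. Let $j=\max(30,\lceil\log l\rceil+1)<l$ and $t_0=\lfloor2^{j-1}/j\rfloor-1$. A sequence satisfying \eqref{eqaux} has $y_t\le l+jt<2^j$ for $t\le t_0$. By \eqref{eqF}, the sequence $y_t-2^j$ then satisfies \eqref{equp} with $j$ in place of $l$. Moreover $t_0\ge16B(j)^2$. This follows from (ii) for $30\le j\le79$, and from $B(j)\le2^{31}+8j\le2^{26}j$ for $j\ge80$. So (i) gives $B(l)\le2^j+B(j)$. This is at most $\max(2^{30},4l)+266$ if $j\le79$, and at most $4l+2^{31}+8j$ otherwise. Both bounds imply (iii).
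\end{proof}

\section{The Auxiliary Walk}\label{sec4}

A \emph{walk} is a solution of \eqref{eqwalk}, that is, of $y_{t+1}=f(y_t)+1-s(t)$. It may start at any time $t\ge0$, and it can be continued as long as $y_t\ge0$. A walk above the diagonal $y=t$ can be thrown below it near a multiple of a high power of two. We show that it recovers, apart from one explicit exception. The first lemma describes the recovery when the power is high.

\begin{lemma}\label{Lelag}
Let $l\ge137$ and $y_0\ge-4l-1$. Suppose that the integers $y_t$ obey the following rules as long as $t\le39$ and $-4l-1\le y_t<t$. If $y_t\ge0$, then \eqref{eqwalk} holds. If $y_t=-1-z<0$, then $l-6-f(z)\le y_{t+1}\le l$. Then $t\le y_t\le\max(y_0,l)$ for some $t\le40$.
\end{lemma}

\begin{proof}
Suppose that $y_t<t$ for all $t\le40$. A negative value increases by at least $l-5-\log(4l+1)\ge0.85\,l$, so $y_t\ge0$ for some $t\le5$. The values $-1$ and $-2$ cannot occur at a time $t\le39$, since the next value would be at least $l-8\ge40$. Hence $0\le y_5\le4$, and the values that remain possible are
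\[
\begin{array}{c|cccccccc}
t&6,7&8&9&10&11&12,13&14&15\\\hline
y_t&\{1,2,4\}&\{0,1,3\}&\{0,2,5\}&\{2,6\}&\{2,7\}&\{1,8\}&\{0,7\}&\{8\}
\end{array}
\]
From $y_{15}=8$ we find that $y_{16},\ldots,y_{39}$ are
\[
6,8,8,8,7,9,9,9,8,8,7,8,6,6,5,4,1,2,2,2,1,1,0,-2,
\]
which is a contradiction. At the first time $t$ with $y_t\ge t$ we have $t=0$ or $y_t\le l$.
\end{proof}

We call a pair $(t,y)$ \emph{exceptional} if it equals $(N-1-\tau,N+a)$ with $\nu(N)=6$ and
\begin{equation}\label{eqexc}
(\tau,a)\in\{(0,0),(1,2),(2,3),(2,4),(3,3),(3,4),(4,5),(5,5),(6,5)\}.
\end{equation}
For such a pair $y\le t+12$, and $t$ is congruent modulo $64$ to one of $57,\ldots,63$. The interval $[t,y]$ contains a multiple of $64$ but no multiple of $128$. We call $(t,y)$ \emph{good} if $y\ge t$ and the pair is not exceptional.

\begin{lemma}\label{Lesweep}
A walk that starts from a good pair $(t_0,y_{t_0})$ with $t_0\le2^m$ reaches a value $y_t\ge2^m$ at some time $t\le2^m$.
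\end{lemma}

\begin{proof}
Suppose that $(t,y_t)$ is good and $y_t<2^m$. It is enough to find a later good pair at a time at most $2^m$. We may assume that $(t+1,y_{t+1})$ is not good, and then $y_t>t$.

Let $N$ be the element of $(t,y_t]$ for which $l=\nu(N)$ is largest, and write $t=N-1-\tau$ and $y_t=N+a$. Then $0\le\tau,a<2^l$. For $u,x,z\in[0,2^l)$, formula \eqref{eqreflect} shows that the walk makes the following steps:
\begin{equation}\label{eqlocal}
\begin{array}{c|cc}
&\text{from }N+x&\text{from }N-1-z\\\hline
\text{time }N-1-u&N+f(x)+2-l+s(u)&N-f(z)+s(u)\\
\text{time }N+u&N+f(x)+1-s(u)&N+l-1-f(z)-s(u)
\end{array}
\end{equation}
This table is valid for every $N$ with $\nu(N)=l$. (The same reflection underlies the recurrence for the number of preimages in \cite{AS}.)

We claim that $y_{t+1}<N$, and that $l\ge7$ unless $y_{t+1}\le t$. This needs proof only if $(t+1,y_{t+1})$ is exceptional, say equal to $(N_0-u,N_0+a')$, where $\nu(N_0)=6$ and $(u-1,a')$ is in the list \eqref{eqexc}. We apply \eqref{eqlocal} to $N_0$. If $y_t=N_0-1-z<N_0$, then $f(z)=s(u)-a'$. The right-hand side is negative or equal to $1$, so this is impossible. If $y_t=N_0+x$ with $0\le x<64$, then $f(x)=a'+4-s(u)$. Inspection of the nine cases shows that $(u,x)$ is again in the list, although $(t,y_t)$ is good. Hence $y_t\ge N_0+64$. This gives $l\ge7$ and $N\ge N_0+64>y_{t+1}$, as claimed.

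We thus have $y_{t+1}=N-1-z$ with
\[
z=l-3-f(a)-s(\tau)\ge0.
\]
As long as the walk stays below $N$, the number $z$ evolves by
\begin{equation}\label{eqback}
z\mapsto f(z)-s(u)-1\qquad(u=\tau-1,\ldots,0).
\end{equation}
If the walk stays below $N$ up to time $N$, we write $y_N=N-1-z^*$.

\smallskip\noindent\emph{Case 1: $l\le6$.} Here $y_{t+1}\le t$, which means $f(a)+f(\tau)\le l-3$. So $l\ge3$ and $\tau\le2$. If $\tau=2$, then $l=6$ and $z$ takes the values $2,1,1$. If $\tau=1$, then $1\le z\le l-4$ and $z^*=z$. If $\tau=0$, then $z^*=l-3-f(a)$, and the case $l=6$, $a=0$ is exceptional. So in all cases $0\le z^*\le\min(2,l-3)$, and $f(z^*)\le l-2$. By \eqref{eqlocal} we get $N+1\le y_{N+1}\le N+5$. Since $8\mid N$, the pair $(N+1,y_{N+1})$ is good.

\smallskip
In the remaining cases $128\mid N$, and so $N+40<2^m$. If the walk returns to $[N,\infty)$ by time $N$, we have found a good pair. We assume that it does not. It is then enough to find $u\in[0,40]$ with $y_{N+u}\ge N+u$.

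\smallskip\noindent\emph{Case 2: $7\le l\le136$.} Choose $X$ from the following table, in which $l_0$ is the least $l$ of each range.
\[
\begin{array}{c|ccccccc}
l&7\text{--}8&9\text{--}12&13\text{--}16&17\text{--}24&25\text{--}40&41\text{--}72&73\text{--}136\\\hline
X&4&8&12&20&36&68&132\\
F(X)&5&10&14&22&38&70&134\\
F(X+1)&7&11&16&24&40&72&136\\
F(F(X+1)-l_0)&0&3&5&10&19&36&69
\end{array}
\]
We have $X\ge l-4$ and $F(X)\le X+2$, and the last row is at most $l_0-4$. If $\tau\ge1$, then initially $z\le X$, and the steps \eqref{eqback} with $u\ge1$ preserve this bound. Hence $z^*\le X+1$, which also holds if $\tau=0$.

If $y_{N+1}>N$, we are done. If $y_{N+1}=N$, then the next four values are $N$, $N$, $N-1$ and $y_{N+5}=N+l-2\ge N+5$. Otherwise $y_{N+1}=N-1-z'$ with $0\le z'=f(z^*)-l$. The table gives $f(z')\le l-4$, so $y_{N+2}=N+l-2-f(z')\ge N+2$.

\smallskip\noindent\emph{Case 3: $l\ge137$.} Lemma~\ref{Ledown} with $\delta=1$ shows that $z$ never exceeds $4l<2^l$ in \eqref{eqback}. By \eqref{eqlocal}, Lemma~\ref{Lelag} applies to the sequence $y_{N+u}-N$ and provides the required $u$.
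\end{proof}

We also need some information on walks that never become good. The next lemma leaves a gap in their possible final positions.

\begin{lemma}\label{Legap}
Let $m$ be sufficiently large and $Q=2^m$. Let $(y_t)_{Q/2\le t\le Q}$ be a walk with $0\le y_t<Q$ and $y_t\le t+12$ for all $t$. Then $Q-y_Q\notin[m,m^6]$.
\end{lemma}

\begin{proof}
Suppose that $D=Q-y_Q$ lies in $[m,m^6]$. Put $I=\lfloor m^{1/100}\rfloor$ and $J=\lfloor m^{1/10}\rfloor$. We claim that for $I\le i<j\le J$ and $Y=Q-2^j+2^i$,
\begin{align}
y_t&\ge Y&&(Y+i^3\le t\le Y+2^i),\label{eqclear1}\\
y_t&>Y-m&&(Y\le t\le Y+2^i).\label{eqclear2}
\end{align}
For $Q-2^J\le t<Q$ we have $s(t)\ge m-J$, and so $y_{t+1}\le y_t+J+1$. As $(J+1)J^3<m$, \eqref{eqclear1} implies \eqref{eqclear2}.

We fix $j$ and prove \eqref{eqclear1} by descending induction on $i$. The assumption on $D$ (for $i=j-1$) or the induction hypothesis gives
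\[
y_{Y+2^i}\ge Y+2^i-m^6>Y+9i.
\]
Put $e_u=y_{Y+u}-Y$, and let $0\le u<2^i$, so that $s(Y+u)=s(Y)+s(u)$ with $s(Y)=m-j+1$. If $e_u\ge0$, then $e_{u+1}\le f(e_u)+1-s(u)$. Since $2^i>m$, every $y<Y$ satisfies $f(y)\le Y-1+m-j+i$. So $e_u<0$ implies $e_{u+1}<i$. If \eqref{eqclear1} failed, Lemma~\ref{Leup} with $l=i$ would therefore give $e_{2^i}\le9i$, contrary to the last display. This proves the claim.

For $I<j\le J$ consider
\[
y^{(j)}_u=y_{Q-2^j+u}-(Q-2^j)\qquad(2^I\le u\le2^j).
\]
By \eqref{eqclear2} these numbers lie in $[0,2^j)$, so by \eqref{eqblocks} each $y^{(j)}$ is itself a walk. At the time $u=2^I+I^3$ its value lies in $[2^I,2^I+I^3+12]$. Since $J-I>I^3+13$, two of these walks, with indices $j<j'$, agree at that time. They then agree up to the time $2^j$, and so $y^{(j')}_{2^j}=2^j-D$. For $Y=Q-2^{j'}+2^j$ this says that $y_Y=Y-D\le Y-m$, contradicting \eqref{eqclear2}.
\end{proof}

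\section{Proof of Theorem~\ref{Thmain}}\label{sec5}

We return to the orbits of $f$, and first show that they are all driven into a short interval.

\begin{lemma}\label{Lefunnel}
Let $m$ be sufficiently large and $Q=2^m$. Let $N$ be a positive multiple of $4Q^2$ with $s(N-1)=Q+m$. Then every orbit of $f$ that meets $[N-4Q^2,N-3Q^2)$ also meets $[N,N+4m]$.
\end{lemma}

\begin{proof}
Let $(M,L)$ be either $(N-3Q^2,Q)$ or $(N-2Q^2,2Q)$. In both cases $LQ\mid M$ and $s(M)=Q-m-1$. We use the coordinates
\[
\langle t,y\rangle=M+Q(t+1)-1-y,
\]
and note that $\langle t,y\rangle=\langle t-1,y-Q\rangle$. By \eqref{eqblocks} we have $f(\langle t,y\rangle)=\langle t+1,y'\rangle$, where
\begin{equation}\label{eqcoord}
y'=\begin{cases}
f(y)+1-s(t),&0\le y<Q,\ \ 0\le t<L,\\
m-s(t+1)-f(z),&y=-1-z,\ \ 0\le z<Q,\ \ 0\le t<L-1.
\end{cases}
\end{equation}

We say that the orbit is \emph{captured} if it contains a point $\langle t_0,y\rangle$ with $m^3\le t_0<L$ and $|y|\le m$. In this case its subsequent points $\langle t,y_t\rangle$ satisfy
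\begin{equation}\label{eqcaptured}
-4m-1\le y_t\le9m\qquad(t_0\le t<L).
\end{equation}
Indeed, put $z_t=-1-y_t$. As long as $|y_t|<Q$ and $t<L-1$, \eqref{eqcoord} gives
\begin{align*}
y_{t+1}&\le\max\bigl(F(y_t)+1-s(t),\ m\bigr),\\
z_{t+1}&\le\max\bigl(F(z_t)-s(2Q-2-t),\ m\bigr).
\end{align*}
So \eqref{eqcaptured} follows by induction from Lemma~\ref{Leup} and from Lemma~\ref{Ledown} with $\delta=0$.

\smallskip
First let $M=N-3Q^2$. We show that the orbit contains a point $\langle Q,y_Q\rangle$ with
\begin{equation}\label{eqstart}
-4m\le y_Q<Q-m^6.
\end{equation}
Suppose that the orbit is captured. If $y_{Q-1}\ge0$, then $1-m\le y_Q\le9m$ by \eqref{eqcoord} and \eqref{eqcaptured}. If $y_{Q-1}=-1-z<0$, then the corresponding point is $N-2Q^2+z$ with $z\le4m$. Its digit sum is $Q-m-1+s(z)$, so $y_Q=m-f(z)\in[-4m,m]$.

Suppose that the orbit is not captured. Its steps in $[N-4Q^2,N)$ have length at most $Q+m$, so it contains a point $\langle Q/2,y\rangle$ with $-m\le y<Q$. In the first line of \eqref{eqcoord} we have $|y'-y|\le m+1$. Since the orbit is not captured, induction shows that $m<y_t<Q-m$ for $Q/2\le t<Q$, and that $0\le y_Q<Q-m$. In particular $(y_t)$ is a walk that stays below $Q$. By Lemma~\ref{Lesweep} none of its pairs is good, so $y_t\le t+12$. Lemma~\ref{Legap} now gives $y_Q<Q-m^6$. This proves \eqref{eqstart}.

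\smallskip
Now let $M=N-2Q^2$. In the new coordinates the point just found is $\langle 0,y_0\rangle$ with $-4m\le y_0<Q-m^6$. If $y_0\ge0$, then $(0,y_0)$ is good. If $y_0<0$, then Lemma~\ref{Lelag} with $l=m$ yields a good pair $(t,y_t)$ with $t\le40$ and $y_t\le m$. In both cases Lemma~\ref{Lesweep} shows that there is a first time $t_1\le Q$ with $y_{t_1}\ge Q$. Each step of the walk adds at most $m+1$, so $y_{t_1}\le Q+m$ and $t_1\ge m^6/(m+1)>m^3+1$. The orbit contains the point $\langle t_1-1,y_{t_1}-Q\rangle$ and is therefore captured.

It remains to examine the last steps. For $2Q-20\le t\le2Q-1$ we have $s(t)\ge m-3$. In this range a value in $[0,9m]$ decreases by at least $0.9m$ in one step, and a negative value is followed by a value at most $3$. By \eqref{eqcaptured} we conclude that $y_{2Q-2}\le3$. If $y_{2Q-2}\ge0$, then the next value is negative. If $y_{2Q-2}<0$, then the same is true, because $s(2Q-1)=m+1$. Thus $y_{2Q-1}=-1-z$ with $0\le z\le4m$, and $\langle 2Q-1,y_{2Q-1}\rangle=N+z$.
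\end{proof}

We can now finish the proof of Theorem~\ref{Thmain}. Let $K$ be large, and choose $Q=2^m$ with $\frac14\log K<Q\le\frac12\log K$. Let $k=\lceil\log m\rceil+3$, so that $2^{k-1}\ge4m$, and take $c$ from Lemma~\ref{Lemerge}. Then $m+2<c\le Q/2$. Put
\[
j=Q+m+1-c,\qquad p=\lfloor\log K\rfloor-m.
\]
For large $K$ we have $j\ge\max(2m+2,k^{50})$ and $p\ge c+j$.

The integer $N_1=2^K+2^p\lceil K/2^p\rceil$ is a multiple of $2^p$. Since $\lceil K/2^p\rceil\le2^{m+1}$, we have $s(N_1)\le m+2<c$. We define
\[
N=N_1+\bigl(2^{c-s(N_1)}-1\bigr)2^j.
\]
Then $s(N)=c$ and $\nu(N)=j$, and so $s(N-1)=c-1+j=Q+m$. Moreover
\[
N_1\le N-4Q^2,\qquad N+2^j\le N_1+2^p\le2^K+K+\frac{8K}{\log K}.
\]

Every orbit that starts in $[1,2^K]$ meets $[2^K,2^K+K)$, which lies below $N_1$. Its steps in $[2^K,N)$ have length at most $3+\log K<Q^2$. Hence it meets $[N-4Q^2,N-3Q^2)$, and by Lemma~\ref{Lefunnel} it meets $[N,N+4m]$. For $0\le x<2^j$ we have
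\[
f(N+x)=N+f(x)+c.
\]
By Lemma~\ref{Lemerge}, all these orbits have a common element below $N+2^j$. This proves the upper bound in \eqref{eqmain}, and \eqref{eqmerge} follows by taking $K$ large.

Finally, a common element is at least $2^K$ and lies in the orbit of $2^K-1$, whose second term is $2^K+K-1$. This gives the lower bound in \eqref{eqmain}.\qed

\section{Possible extensions}

Theorem~\ref{Thmain} settles the merging problem in base two. In a base $b\ge3$ the sum of digits $s_b$ satisfies $n+s_b(n)\equiv2n\bmod(b-1)$. Two orbits can therefore merge only if their residues end in the same cycle of the doubling map modulo $b-1$. The following problems are not solved here.
\begin{enumerate}
\item Show that this congruence is the only obstruction. In base ten this is the assertion, made without proof in \cite{BIO}, that every digital river meets the river of $1$, $3$ or $9$. The recurrence \eqref{eqwalk} arises in every base, but the tables in Sections~\ref{sec3} and~\ref{sec4} are specific to base two. In addition, Lemma~\ref{Lemerge} merges points after equal numbers of steps, which is impossible for distinct residues in the same cycle.
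\item Determine the order of magnitude of $G(K)-2^K-K$. We have not tried to optimize the error term in \eqref{eqmain}.
\item Prove the analogue of Theorem~\ref{Thmain} for the Zeckendorf expansion, where the congruence above has no counterpart.
\end{enumerate}

\end{document}
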